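\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sT}{\mathsf T}
\newcommand{\xd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dt}{\mathrm d^{\Lambda}_{\mathsf T}}
\newcommand{\Li}{\mbox{\pounds}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
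\newcommand{\aff}{\mathfrak{aff}(1)}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\smallskip\noindent{\em #1}\ }

\title{\large\bf POISSON-NIJENHUIS STRUCTURES\\ AND THE ISOTROPY OF LIE ALGEBROIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find necessary and sufficient conditions on the isotropy algebras
of a Lie algebroid $E$ for Poisson-Nijenhuis structures to be characterized by
their Lie bialgebroids, locally on $E$ and on its products with tangent
bundles. On an arbitrary Lie algebroid, two of these Lie bialgebroids are shown
to generate the whole hierarchy.
\end{abstract}

\section{INTRODUCTION}

Kosmann-Schwarzbach proved in \cite{KS2} that a Poisson tensor $P$ and a
Nijenhuis tensor $N$ on a manifold form a Poisson-Nijenhuis structure
\cite{MM,KSM} exactly when the Lie algebroids which they define form a Lie
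bialgebroid \cite{MX}. Grabowski and Urba\'nski \cite[Theorem 3.5]{GU} carried
one implication over to an arbitrary Lie algebroid $E$: for a Poisson-Nijenhuis
structure, both $E$ and its deformation by $N$ form Lie bialgebroids with the
structures induced on $E^*$ by $P$ and by $NP$. They also gave a counterexample
to the converse. Later, Kosmann-Schwarzbach and Rubtsov \cite{KSR} showed that
the Lie bialgebroid condition says that the concomitant of $P$ and $N$ is a
cocycle. Hierarchies of Lie bialgebras were studied by Ravanpak \cite{Ra}. To our
knowledge, the converse has been established only when exact forms span $E^*$,
i.e., for an injective anchor \cite{KS2,GU,KSR}. In this note we determine its
range of validity.

We begin by weakening the hypothesis under which the Lie bialgebroids of
\cite{GU} exist to one which is necessary and sufficient. It turns out that
these Lie bialgebroids always generate an infinite hierarchy, whether the
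concomitant vanishes or not (Theorem~\ref{hier}).

Next, we prove two results on cocycles of Lie algebras and apply them to the
isotropy algebras of $E$. This gives our main result, Theorem~\ref{main}. The
converse to the theorem of Grabowski and Urba\'nski holds if the generic isotropy
algebra has nilradical of dimension at most one. One Lie bialgebroid, together
with the equality $NP=PN^*$, is enough if the generic isotropy algebra has
radical of dimension at most one and no simple factor of type $A_1$. Thus one Lie
bialgebroid is enough for Atiyah algebroids with the structure group $SU(n)$ or
$U(n)$, $n\ge3$, while for $SU(2)$ two are needed in general.

Finally, we show that these conditions cannot be weakened. For {\em every} Lie
algebroid $E$ which violates one of them, we construct a counterexample to the
corresponding statement on an open part of a product $E\times\sT\R^n$. In the
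same sense, the equality $NP=PN^*$ can be omitted only if the anchor is
generically injective.

\section{CONCOMITANTS AND HIERARCHIES OF LIE BIALGEBROIDS}

Let $\tau\colon E\to M$ be a Lie algebroid with the anchor $\rho$, corresponding
to a linear Poisson tensor $\Lambda$ on $E^*$. We write $\xd$ and $\Li$ for its
exterior and Lie derivatives, and $[\,,\,]$ for the Schouten bracket on
$\Phi(\tau)=\Gamma(\wedge E)$, with $[X,\cdot\,]=\Li_X$. The letters $X,Y$ stand
for sections of $E$ and $\alpha,\beta,\gamma$ for sections of $E^*$. A bivector
$Q$ is identified with the skew-symmetric map $E^*\to E$ given by
$\langle\beta,Q\alpha\rangle=Q(\alpha,\beta)$. Commutators of operators are
graded.

Let us recall some facts from \cite{GU,KSM}. A bundle map $N\colon E\to E$
extends to a derivation $\ii_N$ of $\Phi(\tau)$ and defines the bracket
\begin{equation}\label{def}
 [u,v]_N=[\ii_Nu,v]+[u,\ii_Nv]-\ii_N[u,v],
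\end{equation}
which corresponds to a linear bivector field $\Lambda_N$ on $E^*$. We put
$S_X=\Li_XN$. The tensor $N$ is {\em Nijenhuis} if $[NX,NY]=N[X,Y]_N$ or,
equivalently, if
\begin{equation}\label{nij}
 S_{NX}=NS_X .
\end{equation}
In this case $\Lambda_N$ is Poisson and all real polynomials in $N$ are Nijenhuis.
The complete lift $\dt Q$ of a bivector $Q$ induces on $E^*$ the bracket
\[
 [\alpha,\beta]_Q=\Li_{Q\alpha}\beta-\Li_{Q\beta}\alpha-\xd\,Q(\alpha,\beta),
\]
whose exterior derivative is $\xd_Q=[Q,\cdot\,]$. If $P$ is {\em Poisson}, i.e.,
$[P,P]=0$, then $P[\alpha,\beta]_P=[P\alpha,P\beta]$. For a Nijenhuis tensor $N$,
the pair $(\Lambda_N,\dt Q)$ is a {\em Lie bialgebroid} if $\xd_Q^2=0$ and
$\xd_Q$ is a derivation of $[\,,\,]_N$ (see \cite{KS1,MX}).

Suppose that $NQ=QN^*$. The {\em concomitant}
\[
 C(Q,N)=[\ii_N,\xd_Q]-\xd_{NQ}
\]
is a derivation of the exterior algebra $\Phi(\tau)$ which vanishes on functions.
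We identify it with the bundle map $E\to\wedge^2E$ given by
\begin{equation}\label{conc}
 C(Q,N)(X)=\Li_{NX}Q-N\,\Li_XQ+QS_X^*=D_X\circ Q-Q\circ D_X,
\end{equation}
where
\[
 D_XY=[NX,Y]-N[X,Y]=-S_YX,\qquad D_X\alpha=\Li_{NX}\alpha-\Li_X(N^*\alpha).
\]
The operators $D_X$, the second expression in \eqref{conc} and the relation
\eqref{curv} below are taken, up to sign, from \cite{Dr,BDN}. For a function $f$,
the first expression in \eqref{conc} gives
\begin{equation}\label{fN}
 C(Q,fN)(X)=fC(Q,N)(X)+(Q\,\xd f)\wedge NX+\rho(X)(f)\,NQ .
\end{equation}

\begin{defn}
A pair $(P,N)$ is {\em admissible} if $P$ is Poisson, $N$ is Nijenhuis and
$NP=PN^*$. It is a {\em Poisson-Nijenhuis structure} if, in addition, $C(P,N)=0$.
\end{defn}

The last equality is condition (2$'$) of \cite{GU}, written for the exterior
derivatives. A bundle map $C\colon E\to\wedge^2E$ is called a {\em cocycle} if
\[
 \delta C(X,Y)=\Li_X\bigl(C(Y)\bigr)-\Li_Y\bigl(C(X)\bigr)-C([X,Y])
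\]
vanishes for all sections $X,Y$. The following lemma is essentially contained in
\cite{KSR} (cf.\ also \cite{Ra}).

\begin{lem}\label{coc}
{\rm(a)} $\xd_Q$ is a derivation of $[\,,\,]_N$ if and only if $[\ii_N,\xd_Q]$ is
a derivation of $[\,,\,]$.

{\rm(b)} Every cocycle takes values in $\wedge^2\ker\rho$. If $NQ=QN^*$, the
conditions in {\rm(a)} hold if and only if $C(Q,N)$ is a cocycle.
\end{lem}

\begin{proof}
(a) The graded Lie algebra of operators on $\Phi(\tau)$ acts on bilinear
operations, and an operator annihilates an operation when it is a derivation of
it. For $B=[\,,\,]$ we have $\xd_Q\cdot B=0$ and $[\,,\,]_N=-\ii_N\cdot B$. Hence
$\xd_Q\cdot[\,,\,]_N=[\ii_N,\xd_Q]\cdot B$.

(b) We may assume that $E$ has rank at least two. The first claim follows from
\[
 \delta C(X,fY)=f\,\delta C(X,Y)+Y\wedge C(X)\xd f.
\]
Consequently, for a cocycle $C$, extended to a derivation of $\Phi(\tau)$, the
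biderivation $C\cdot B$ vanishes on sections and functions, so it is zero. It
remains to note that $\xd_{NQ}\cdot B=0$.
\end{proof}

\begin{lem}\label{ids}
Let $N$ be Nijenhuis, $NQ=QN^*$ and $C=C(Q,N)$. Put $(NC)(X)=N\circ C(X)$ and
$(CN)(X)=C(NX)$.
\begin{description}
\item[(a)] $NC(X)=C(X)N^*$, \ $C(NQ,N)=NC$ \ and \ $C(Q,N^2)=CN+NC$.
\item[(b)] If $C$ is a cocycle, then
\begin{equation}\label{E}
 \delta(NC)(X,Y)=\delta(CN)(X,Y)=S_XC(Y)-S_YC(X).
\end{equation}
In particular, the right-hand side is a skew-symmetric map $E^*\to E$.
\end{description}
\end{lem}

\begin{proof}
(a) Let $N$ act on $E\oplus E^*$ as $N\oplus N^*$. By \eqref{nij}, it commutes
with $D_X$. The operator $D_X$ built from $N^2$ equals $D_{NX}+ND_X$. Now (a)
follows from \eqref{conc}.

(b) The formula for $\delta(NC)$ is the Leibniz rule. Since $D_X$ commutes with
$N$, on sections of $E$ we have
\[
 D_XD_Y=\Li_{NX}\Li_{NY}-N(\Li_X\Li_{NY}+\Li_{NX}\Li_Y)+N^2\Li_X\Li_Y .
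\]
On sections of $E^*$ the same holds with the powers of $N^*$ written on the
right. In both cases, skew-symmetrization gives
\begin{equation}\label{curv}
 [D_X,D_Y]=D_{[X,Y]_N}-ND_{[X,Y]} .
\end{equation}
We take the commutator with $Q$ and apply \eqref{conc} to the bivectors $C(X)$ and
$C(Y)$. Using $\delta C(X,Y)=0$, we get
\[
 \Li_{NX}\bigl(C(Y)\bigr)-\Li_{NY}\bigl(C(X)\bigr)+C(Y)S_X^*-C(X)S_Y^*=C([X,Y]_N).
\]
In view of $\delta C(NX,Y)=\delta C(X,NY)=0$, this means that
$\delta(CN)(X,Y)=C(Y)S_X^*-C(X)S_Y^*$. The right-hand side is minus the transpose
of the bivector $\delta(NC)(X,Y)$, so it equals this bivector.
\end{proof}

We call $u\in\Phi(\tau)$ {\em central} if $[u,\cdot\,]=0$.

\begin{lem}\label{phi}
Let $(P,N)$ be admissible, $C=C(P,N)$ and $\varphi=[P,NP]$.
\begin{description}
\item[(a)] $\varphi(\alpha,\beta,\gamma)=C(P\alpha)(\beta,\gamma)$.
\item[(b)] The tensor $\varphi_N(\alpha,\beta,\gamma)=\varphi(\alpha,\beta,N^*\gamma)$
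is skew-symmetric and $[P,N^2P]=[NP,NP]=2\varphi_N$.
\item[(c)] If $C$ is a cocycle, then $\varphi$ is central.
\end{description}
\end{lem}

\begin{proof}
(a) By \eqref{conc}, $C(P\alpha)\alpha=[NP\alpha,P\alpha]-P[N^*\alpha,\alpha]_P=0$,
so $C(P\alpha)(\beta,\gamma)$ is totally skew-symmetric. The derivation $C$ acts
on a bivector $Q$ by
\begin{equation}\label{CQ}
 (CQ)(\alpha,\beta,\gamma)=-\sum_{\rm cyclic}C(Q\alpha)(\beta,\gamma).
\end{equation}
On the other hand, $\ii_NP=2NP$ and the definition of $C$ give $CP=-3\varphi$.

(b) The skew-symmetry follows from $NC(X)=C(X)N^*$. Part (a) for $N^2$ and
Lemma~\ref{ids}(a) give $[P,N^2P]=2\varphi_N$. Formula \eqref{CQ} for $Q=NP$ reads
\[
 \ii_N\varphi-2[P,N^2P]-[NP,NP]=-3\varphi_N,
\]
and $\ii_N\varphi=3\varphi_N$.

(c) As $C$ is a derivation of the Schouten bracket,
$[C,\xd_P]=[CP,\cdot\,]=-3[\varphi,\cdot\,]$. As $\xd_P^2=0$, we also have
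$[C,\xd_P]=-[\xd_{NP},\xd_P]=-[\varphi,\cdot\,]$.
\end{proof}

\begin{thm}\label{hier}
For an admissible pair $(P,N)$ on an arbitrary Lie algebroid, with $C=C(P,N)$,
the following are equivalent.
\begin{description}
\item[(a)] $(\Lambda_N,\dt P)$ and $(\Lambda_N,\dt(NP))$ are Lie bialgebroids.
\item[(b)] $(\Lambda_N,\dt P)$ and $(\Lambda_{N^2},\dt P)$ are Lie bialgebroids.
\item[(c)] $C$ is a cocycle and $S_XC(Y)=S_YC(X)$ for all $X,Y$.
\item[(d)] $(\Lambda_{f(N)},\dt(g(N)P))$ is a Lie bialgebroid for all
$f,g\in\R[t]$.
\end{description}
\end{thm}

\begin{proof}
Clearly (d) implies (a) and (b), and each of these implies (c) by
Lemmas~\ref{coc} and \ref{ids}. Assume (c). Then
\[
 \delta(N^jC)(X,Y)=\sum_{k+l=j-1}N^k\bigl(S_XC(Y)-S_YC(X)\bigr)(N^*)^l=0 .
\]
Let $\mathcal A$ be the vector space of those $f\in\R[t]$ for which
$C(g(N)P,f(N))$ is a cocycle for every $g$. It contains $1$ and, by the above,
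$t$. Lemma~\ref{ids}, applied to $f(N)$ and $Q=g(N)P$, shows that
$f\in\mathcal A$ implies $f^2\in\mathcal A$. By polarization $\mathcal A$ is a
subalgebra, so $\mathcal A=\R[t]$.

It remains to check that $\xd_{g(N)P}^2=0$. By Lemma~\ref{phi}(b),
$[g(N)P,g(N)P]=[P,g(N)^2P]$, and this trivector is central by
Lemma~\ref{phi}(c), applied to $g(N)^2$.
\end{proof}

\head{Remark.} Condition (c) is strictly weaker than $C=0$, and it does not
follow from the single Lie bialgebroid $(\Lambda_N,\dt P)$. See Examples 1 and 2
below.

\section{COCYCLES ON LIE ALGEBRAS}

In this section $M$ is a point and $E=\fk$ is a real or complex Lie algebra. We
use the standard structure theory \cite{Bo,Kn}. For a cocycle
$c\colon\fk\to\wedge^2\fk$ and $\beta\in\fk^*$, we define
\[
 T_\beta\colon\fk\to\fk,\qquad T_\beta Y=c(Y)\beta .
\]
The transpose of $T_\beta$ is $[\beta,\cdot\,]_c$, where
$\langle[\beta,\gamma]_c,Y\rangle=c(Y)(\beta,\gamma)$. If $c$ is the coboundary
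$\delta R=[\,\cdot\,,R]$ of $R\in\wedge^2\fk$, then
\begin{equation}\label{T}
 T_\beta Y=[Y,R\beta]-R\,\Li_Y\beta .
\end{equation}

Suppose that $\fk$ is complex reductive and $c=\delta R$. Let $\fg$ be a simple
ideal and let $\mathcal O\subset\fg$ be the adjoint orbit of a highest root
vector. It is an irreducible variety which spans $\fg$, and
\[
 [X,[X,Y]]=\kappa(X,Y)X\qquad\text{for }X\in\mathcal O,\ Y\in\fk,
\]
where $\kappa$ is a non-zero multiple of the Killing form of $\fg$, extended by
zero. For $X\in\fg$ we put $X'=-R\,\kappa(X,\cdot\,)$. Since
$\langle\alpha,[X,R\Li_X\alpha]\rangle=-R(\Li_X\alpha,\Li_X\alpha)=0$, formula
\eqref{T} gives
\begin{equation}\label{ext}
 \langle\alpha,[X,c(X)\alpha]\rangle=\alpha(X)\,\alpha(X')
 \qquad\text{for }X\in\mathcal O .
\end{equation}
If the linear map $X\mapsto X'$ vanishes, then $\im R$ lies in the ideal
complementary to $\fg$, so $c(\fg)=0$.

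\begin{thm}\label{rigid}
Let the nilradical $\fn$ of $\fk$ (the largest nilpotent ideal) have dimension at
most one.
\begin{description}
\item[(a)] $\fk=\fs\oplus\fr$ is a direct sum of ideals, where $\fs$ is semisimple
and $\fr$ is zero, one-dimensional, or the non-abelian two-dimensional algebra
$\aff$. There are no non-zero invariants in $\wedge^2\fk$.
\item[(b)] If $c$ is a cocycle and $c\circ T_\beta=0$ for all $\beta$, then $c=0$.
\end{description}
\end{thm}

\begin{proof}
(a) Let $\fr$ be the radical and $\fs$ a Levi factor. As $[\fk,\fr]\subset\fn$,
the algebra $\fs$ acts trivially on $\fr/\fn$ and on $\fn$, hence on $\fr$. The
centralizer of $\fn$ in $\fr$ is a nilpotent ideal, so it equals $\fn$. This
leaves the three possibilities for $\fr$. The $\fs$-invariants in $\wedge^2\fk$
form $\wedge^2\fr$, and $\aff$ acts non-trivially on $\wedge^2\aff$.

(b) We may work over $\CC$. Assume first that $\fk=\fs$, so that $c=\delta R$ by
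Whitehead's lemma. Let $I=\im R$ and let $W\subset\ker c$ be the sum of the images
of all $T_\beta$. If $\alpha$ annihilates $W$, then $c(X)\alpha=0$. By \eqref{ext}
and the irreducibility of $\mathcal O$, such an $\alpha$ annihilates $\fg$ or all
the $X'$. Hence $W$ contains $\fg$ or all the $X'$. In the first case $c(\fg)=0$,
and \eqref{ext} gives $X'=0$. Thus $I\subset W$, and \eqref{T} shows that
\[
 I+[\fs,I]\subset\ker c .
\]
The algebra $\ker c$ is the stabilizer of $R$, so it preserves $I$ and the
non-degenerate form $\omega(R\alpha,R\beta)=R(\alpha,\beta)$ on $I$. Therefore $I$
is a subalgebra, and $\omega([x,y],z)$ is skew-symmetric in $x,y$ and symmetric in
$y,z$. It follows that $I$ is abelian.

Let $0\ne e\in I$. Then $\ad_e^2\fs\subset I$ and $\ad_e^3=0$, so $e$ belongs to an
$\fsl_2$-triple $(e,h,f)$. Both $e$ and $h=[e,f]$ annihilate $R$, hence so does
$f$. Then $h\in[I,\ker c]\subset I$, which contradicts $[h,e]=2e$. Thus $R=0$.

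In the general case, $c=\delta R$ on $\fs$, with $R=R_0+\sum v_j\wedge r_j$, where
$R_0\in\wedge^2\fs$, $v_j\in\fs$ and $(r_j)$ is a basis of $\fr$. The cocycle
$c-\delta R$ vanishes on the ideal $\fs$, so its values are $\fs$-invariant and lie
in $\wedge^2\fr$. Projecting onto $\fs$, we see that $\delta R_0$ satisfies the
hypothesis, whence $R_0=0$. Now $[Y,v_j]\in\ker c$ for $Y\in\fs$, which gives
$\ad_{v_j}^2=0$ and so $v_j=0$. Thus $c$ vanishes on $\fs$ and has values in
$\wedge^2\fr$. If it were non-zero, the hypothesis would give $c(\fr)=0$, which is
absurd.
\end{proof}

\begin{thm}\label{nil}
Let $\fk$ be complex reductive, with centre of dimension at most one and with no
ideal isomorphic to $\fsl_2(\CC)$. Let $c$ be a cocycle such that $[\,,\,]_c$ is a
Lie bracket and the space $\{T_\beta:\beta\in\fk^*\}$ is closed under composition.
Then every $T_\beta$ is nilpotent.
\end{thm}

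\begin{proof}
By Whitehead's lemma and the absence of $\fs$-invariants in $\wedge^2\fk$, we have
$c=\delta R$. The product of two inner derivations of $\fk^*$ is a derivation.
This means that $[[\alpha,\xi]_c,[\beta,\eta]_c]_c$ is skew-symmetric in
$\alpha,\beta$, hence in all four arguments. It also changes sign under the even
permutation which interchanges the two pairs, so it vanishes. Thus the derived
algebra of $\fk^*$ is abelian.

We show next that $[R,R]=0$. By the Jacobi identity in $\fk^*$, this trivector is
invariant, so it is a combination of the Cartan trivectors of the simple ideals.
Suppose that its component in $\wedge^3\fg$ is non-zero. The projection $R_\fg$ of
$R$, viewed as a skew-symmetric operator on $\fg$, then solves the modified
Yang-Baxter equation. Hence, for some $k\ne0$, the operator $R_\fg+k$ is a
homomorphism of the subalgebra $\fg^*\subset\fk^*$ into $\fg$ (see \cite{STS}). Its
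image $\fm$ has an abelian derived algebra, and
$\fm^\perp=\ker(R_\fg-k)\subset\fm$. Let $\fh\oplus\fu$ be a Borel subalgebra
containing $\fm$. Then $\fu\subset\fm^\perp\subset\fm$. No root vanishes on
$\fm\cap\fh$, since otherwise its coroot would lie in
$\fm^\perp\cap\fh\subset\fm\cap\fh$. So $\fu=[\fm,\fm]$ is abelian and
$\fg\simeq\fsl_2(\CC)$, contrary to the assumption.

Thus $I=\im R$ is a subalgebra and $\omega(R\alpha,R\beta)=R(\alpha,\beta)$ is a
non-degenerate 2-cocycle on it. By \eqref{T}, $T_\beta$ preserves $I$ and induces
$-\ad_{R\beta}$ on $\fk/I$. Moreover, $T_\beta R\gamma=-R\Li_{R\beta}\gamma$, so the
isomorphism $R\colon I^*\to I$ identifies $T_\beta|_I$ with the transpose of
$\ad_{R\beta}|_I$.

If the assertion fails, the associative algebra $\{T_\beta\}$ contains an
idempotent $T_\beta\ne0$. For $u=R\beta$, the operator $\ad_u$ is idempotent on
$I$, and $-\ad_u$ is idempotent on $\fk/I$. The generalized eigenspaces of $\ad_u$
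give a non-trivial grading
\[
 \fk=\fk_{-1}\oplus\fk_0\oplus\fk_1,\qquad I=I_0\oplus\fk_1,\qquad[u,I_0]=0,
\]
with $\fk_0$ reductive. Let $\fg$ be a simple ideal with $\fg_1\ne0$. Recall that
$\fg_1$ and $\fg_{-1}$ are mutually dual irreducible $\fk_0$-modules and that
$\fg_0=[\fg_1,\fg_{-1}]$.

Take $a=R\gamma\in I_0$, write $T_\gamma T_\beta=T_{\gamma'}$, and let $b\in I_0$ be
the component of degree zero of $R\gamma'$. Comparing the operators induced on
$\fk/I$ and on $I$, we find that
\[
 \ad_b=\ad_a\ \text{ on }\fk_{-1},\qquad[b,\fk_0]\subset I_0,\qquad[b,I_0]=0.
\]
So $\ad_b^2=0$ on $\fk_0$, and $b$ is central in $\fk_0$. By Schur's lemma, $a$
acts by a scalar on $\fg_{-1}$, and therefore by a scalar $\chi(a)$ on $\fg_1$. For
$x\in\fg_1$ and $y\in\fk_1$, the cocycle identity for the triples $(u,x,y)$ and
$(u,x,a)$ gives
\[
 \omega(x,y)=0,\qquad\omega(x,a)=\chi(a)\,\omega(x,u).
\]
Since $\omega$ is non-degenerate, $\dim\fg_1=1$. Then $\fg\simeq\fsl_2(\CC)$, a
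contradiction.
\end{proof}

\section{FROM LIE BIALGEBROIDS TO POISSON-NIJENHUIS STRUCTURES}

We return to a Lie algebroid $E$ and denote by $\fk_x=\ker\rho_x$ its isotropy
algebras. A subbundle will be called {\em invariant} if its sections are
preserved by all $\Li_X$.

\begin{lem}\label{reg}
Every non-empty open subset of $M$ contains a non-empty open set over which the
algebras $\fk_x$, their radicals and their nilradicals form invariant subbundles
$\fk\supset\fr\supset\fn$. If $\fn$ has rank at most one, we may also assume that
$\fk=\fs\oplus\fr$ is a trivial bundle of Lie algebras, and that the simple ideals
of $\fs$ and of $\fs_\CC$ are invariant.
\end{lem}

\begin{proof}
The kernel of a bundle map has locally constant rank on a dense open set. We apply
this to $\rho$, and then to the linear equations
\[
 \tr(\ad_u\ad_{[v,w]})=0\qquad\text{and}\qquad
 \tr(\ad_u\ad_{v_1}\cdots\ad_{v_k})=0,\quad0\le k\le(\dim\fk_x)^2,
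\]
which, imposed for all $v,w,v_i\in\fk_x$, describe $u\in\fr_x$ and $u\in\fn_x$,
respectively. These equations are preserved by $\Li_X$, which is a derivation of
the bracket of $\fk$. In the situation of Theorem~\ref{rigid}(a), $\fs$ is the
second derived algebra of $\fk$, and local triviality follows from the rigidity of
semisimple Lie algebras and of $\aff$. A simple ideal is invariant because its
sections are sums of brackets of its sections.
\end{proof}

Such open sets will be called {\em regular}.

\begin{lem}\label{van}
Over a regular set on which $\fn$ has rank at most one, let $C$ be a cocycle with
$C(C(Y)\beta)=0$ for all $Y\in\fk$ and $\beta\in E^*$. Then $C=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{coc}(b), $C$ restricts to a cocycle $\fk_x\to\wedge^2\fk_x$ at every
point, and this restriction vanishes by Theorem~\ref{rigid}(b). The equality
$\delta C(X,Y)=0$, for $Y\in\Gamma(\fk)$, now says that $C(X)$ is $\fk$-invariant.
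Hence $C(X)=0$ by Theorem~\ref{rigid}(a).
\end{proof}

For a Poisson tensor $P$ and a Nijenhuis tensor $N$, we consider three conditions:
\begin{description}
\item[(B1)] $(\Lambda_N,\dt P)$ is a Lie bialgebroid;
\item[(B2)] (B1) holds and $NP=PN^*$;
\item[(B3)] (B2) holds and $(\Lambda_N,\dt(NP))$ is a Lie bialgebroid.
\end{description}
For an admissible pair, (B3) says that the four pairs of \cite[Theorem 3.5]{GU} are
Lie bialgebroids. Poisson-Nijenhuis structures satisfy all three conditions.

\begin{defn}
A {\em stabilization} of $E$ is the restriction of the product Lie algebroid
$E\times\sT\R^n$, $n\ge0$, to an open subset of $M\times\R^n$.
\end{defn}

In particular, $E$ is a stabilization of itself. Stabilization does not change the
isotropy algebras.

\begin{thm}\label{main}
Let $E$ be a Lie algebroid over $M$.
\begin{description}
\item[(a)] {\rm(B3)} characterizes Poisson-Nijenhuis structures on every
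stabilization of $E$ if and only if, for $x$ in a dense subset of $M$, the
nilradical of $\fk_x$ has dimension at most one.
\item[(b)] {\rm(B2)} characterizes them on every stabilization of $E$ if and only
if, for $x$ in a dense subset of $M$, the radical of $\fk_x$ has dimension at most
one and $\fk_x\otimes\CC$ has no ideal isomorphic to $\fsl_2(\CC)$.
\item[(c)] {\rm(B1)} characterizes them on every stabilization of $E$ if and only
if $\fk_x=0$ for $x$ in a dense subset of $M$.
\end{description}
\end{thm}

\noindent{\sc Proof of sufficiency.}
The hypotheses pass to stabilizations, so we consider only $E$ itself. Let $(P,N)$
satisfy (B2), so that $C=C(P,N)$ is a cocycle. It is enough to show that $C$
vanishes on a dense set. We may therefore work over a regular set and shrink it
whenever convenient.

We put $\Sigma_\alpha=-S_{P\alpha}$, so that $D_XP\alpha=\Sigma_\alpha X$. For
$u=C(Y)\beta$, both $u$ and $Nu=C(Y)N^*\beta$ lie in $\fk$. Hence
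$\langle D_u\alpha,X\rangle=-\langle\alpha,D_uX\rangle$, and \eqref{conc} gives
\begin{equation}\label{b}
 C(C(Y)\beta)(\alpha,\gamma)=b(\alpha,\beta,\gamma)-b(\gamma,\beta,\alpha),
 \qquad b(\alpha,\beta,\gamma)=\langle\gamma,\Sigma_\alpha C(Y)\beta\rangle .
\end{equation}

\medskip
(a) By Theorem~\ref{hier} and Lemma~\ref{phi}, applied to $N$ and to $N^2$, both
$\varphi$ and $\varphi_N$ are central. Using Theorem~\ref{hier}(c), we get
\[
 b(\alpha,\beta,\gamma)=-\langle\gamma,S_YC(P\alpha)\beta\rangle
 =-\varphi(\alpha,\beta,S_Y^*\gamma)=-(\Li_Y\varphi_N)(\alpha,\beta,\gamma)=0 .
\]
Now \eqref{b} and Lemma~\ref{van} give $C=0$.

\medskip
(b) We complexify all bundles and denote by $\fg$ a simple ideal of $\fk$. Let $N'$
be a polynomial in $N$ whose coefficients are functions, and suppose that
$N'\fg=0$. For $X\in\Gamma(\fg)$, the operators $D_X$ built from $N'$ vanish,
because $\rho(X)=0$ and $[X,Y]\in\Gamma(\fg)$ for all $Y$. Thus
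\begin{equation}\label{kill}
 N'\fg=0\quad\Longrightarrow\quad C(P,N')(\fg)=0 .
\end{equation}

\step{Step 1: $\varphi=0$.}
By Lemmas~\ref{coc}(b) and \ref{phi}, $\varphi$ is an invariant section of
$\wedge^3\fk$, hence a combination of the Cartan trivectors. Suppose that the
coefficient of the one belonging to $\fg$ is nowhere zero. Each $\ad_X$,
$X\in\fg$, viewed as a bivector by means of the Killing form, is then of the form
$C(P\alpha)$. By Lemma~\ref{ids}(a), $N$ preserves its image, so $N\fg\subset\fg$.

Let $N^t$ be the adjoint of $N|_\fg$ for the Killing form. The skew-symmetry of
$\varphi_N$ gives $\ad_{N^tX}=N\ad_X$ on $\fg$. Hence $\tr(N\ad_{[X,Y]})=0$, so that
$\tr(\ad_{N^tX}\ad_Y)=\tr(N\ad_X\ad_Y)$ is symmetric in $X,Y$. Thus $N^t=N$ and
$[NX,Y]=N[X,Y]$ on $\fg$. By Schur's lemma, $N|_\fg$ is the multiplication by a
function $\lambda$.

By \eqref{kill} for $N'=N-\lambda$ and by \eqref{fN}, we have $C(X)=Z\wedge X$ for
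$X\in\fg$, where $Z=P\,\xd\lambda$. The cocycle identity becomes
\begin{equation}\label{cyc}
 Z\wedge[X,Y]+X\wedge[Y,Z]+Y\wedge[Z,X]=0 .
\end{equation}
It gives $Z\wedge X\wedge Y\wedge[X,Y]=0$, so $Z$ lies in every subalgebra
$\fsl_2$ associated with a root of $\fg$. As $\fg$ has rank at least two, $Z=0$.
Therefore $C(\fg)=0$ and, by the cocycle identity, all values of $C$ are
$\fg$-invariant. This is false for the bivectors $\ad_X$, $X\ne0$. We conclude that
$\varphi=0$, i.e., $C(P\alpha)=0$ for all $\alpha$.

\step{Step 2: $CN=NC$.}
By \eqref{E} with $X=P\alpha$, the expression $b(\alpha,\beta,\gamma)$ is
skew-symmetric in $\beta,\gamma$. By \eqref{nij},
$\Sigma_{N^*\alpha}=N\Sigma_\alpha$. These two facts give
\[
 b(N^*\alpha,\beta,\gamma)=b(\alpha,\beta,N^*\gamma)=b(\alpha,N^*\beta,\gamma).
\]
Hence, by \eqref{b}, $CN-NC$ vanishes on all vectors $C(Y)\beta$. It is a cocycle
by \eqref{E}, and the images of its values are spanned by such vectors. By
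Lemma~\ref{van}, it is zero.

\step{Step 3: the operators $\Sigma_\beta$.}
The equality $\delta C(P\beta,Y)=0$ says that the tensor $C$ is annihilated by
$\Li_{P\beta}$. Differentiating $C(NY)=NC(Y)=C(Y)N^*$, we obtain
$C(\Sigma_\beta Y)=\Sigma_\beta C(Y)=C(Y)\Sigma_\beta^*$. By \eqref{conc}, the vector
$T_\beta Y=C(Y)\beta$ equals $\Sigma_\beta Y$ modulo $\im P$, and $C$ vanishes on
$\im P$. Thus
\begin{equation}\label{star}
 C(T_\beta Y)=C(\Sigma_\beta Y)=\Sigma_\beta C(Y)=C(Y)\Sigma_\beta^* .
\end{equation}
It follows that $T_\gamma T_\beta=T_{\Sigma_\beta^*\gamma}$ and that
$C(T_\beta Y)(\alpha,\gamma)=b(\beta,\alpha,\gamma)$. Comparing the latter with
\eqref{b}, we see that the cyclic sum of $b$ vanishes, which is the Jacobi identity
for the bracket dual to $C$. So Theorem~\ref{nil} applies to $C|_{\fk_x}$, and
$T_\beta$ is nilpotent on $\fk$.

\step{Step 4: the eigenvalues of $N$.}
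Fix $\fg$ and let $W$ be spanned by the images of $C(X)$, $X\in\fg$. After
shrinking, $W$ is a subbundle, and the eigenvalues of $N|_W$ are smooth functions
with constant multiplicities. We are going to show that $\Sigma_\beta W=0$, and we
may assume that $W\ne0$.

The subbundle $W$ is preserved by $N$ and by $\Li_{P\beta}$. By \eqref{star} and
Step 2, $\Sigma_\beta$ commutes with $N$ on $W$. It is nilpotent on $W$, because
$\Sigma_\beta^kC(X)=C(T_\beta^kX)$. Consequently,
\[
 \rho(P\beta)\bigl(\tr N^{k+1}|_W\bigr)=-(k+1)\tr(N^k\Sigma_\beta|_W)=0
\]
for all $k\ge0$ and all $\beta$. Hence $P\,\xd\lambda=0$ for every eigenvalue
$\lambda$ of $N|_W$.

\step{Step 5: $N|_W$ is diagonalizable.}
By \eqref{E} for the pair $(NX,X)$, by \eqref{nij} and by Step 2, the map
$(NS_X-S_XN)C(X)$ is skew-symmetric. In terms of
$q(\alpha,\beta)=\langle\alpha,[X,C(X)\beta]\rangle$, this reads
\[
 q(N^{*2}\alpha,\alpha)-2q(N^*\alpha,N^*\alpha)+q(\alpha,N^{*2}\alpha)=0 .
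\]
For $X\in\Gamma(\fg)$, the bracket in $q$ is the pointwise bracket of $\fk$. Fix a
point $x$ and write $C|_{\fk_x}=\delta R$. By \eqref{ext} and its polarization,
\begin{equation}\label{quad}
 \alpha(N^2X)\,\alpha(X')-2\,\alpha(NX)\,\alpha(NX')+\alpha(X)\,\alpha(N^2X')=0
\end{equation}
for all $X\in\mathcal O$ and $\alpha\in E_x^*$.

Suppose that $X,NX,N^2X$ are linearly independent. Taking $\alpha$ in \eqref{quad}
which annihilate $X$ and $NX$, we get $X'=sNX+tX$ for some numbers $s,t$. For
$\alpha(X)=0$, \eqref{quad} then becomes $\alpha(NX)\,\alpha(sN^2X+2tNX)=0$, so
$X'=0$.

Since $W_x\ne0$, we have $X'\ne0$ on a Zariski dense subset of $\mathcal O$. Every
$X$ in this subset is thus annihilated by one of the finitely many operators
$(N-\lambda)(N-\lambda')$, where $\lambda,\lambda'$ are eigenvalues of $N_x$. As
$\mathcal O$ is irreducible, one of these operators annihilates the whole of
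$\fg_x$ and, by Step 2, also $W_x$.

If $N|_W$ is not diagonalizable at some point, then the same is true on an open
set, because the multiplicities are constant. On this set $\lambda=\lambda'$ is the
only eigenvalue of $N|_W$, and $(N-\lambda)^2\fg=0$. We have $P\,\xd\lambda=0$, so
\eqref{kill}, \eqref{fN}, Lemma~\ref{ids}(a) and Step 2 give
\[
 0=C\bigl(P,(N-\lambda)^2\bigr)(X)=2(N-\lambda)C(X)\qquad\text{for }X\in\fg .
\]
Hence $N|_W=\lambda$, a contradiction.

\step{Step 6: conclusion.}
The minimal polynomial $m$ of $N|_W$ has simple roots, and its coefficients are
annihilated by $\rho(P\beta)$. Applying $\Li_{P\beta}$ to $m(N)|_W=0$, we get
$m'(N)\Sigma_\beta=0$ on $W$, so $\Sigma_\beta W=0$. By \eqref{star},
$C(C(Y)\beta)=0$ for $Y$ in any simple ideal of $\fk$. On the centre of $\fk_x$,
the map $C=\delta R$ vanishes. Lemma~\ref{van} gives $C=0$.

\medskip
(c) This case goes back to \cite{KS2,GU}. By Lemma~\ref{coc}(a), $[\ii_N,\xd_P]$ is
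a derivation of the Schouten bracket, and it maps a function $f$ to $-NP\,\xd f$.
Applying it to $[f,g]=0$, we see that $\langle\xd g,NP\,\xd f\rangle$ is
skew-symmetric in $f,g$. The forms $\xd f$ span $E^*$ over a dense set, so
$NP=PN^*$ and (b) applies. \qed

\medskip
The proof of necessity rests on four constructions.

\head{Example 1.} Consider a regular set on which $\fn$ has rank at least two. By
Engel's theorem, $\wedge^2\fn_x$ contains non-zero $\fn_x$-invariants. After
shrinking, there is a nowhere vanishing section $r$ of $\wedge^2\fn$ with
$\Li_Yr=0$ for all $Y\in\Gamma(\fn)$. Then $[r,r]=0$, and $X\mapsto\Li_Xr$ is a
cocycle with values in $\wedge^2\fn$. Replacing $E$ by $E\times\sT\R$ and $r$ by
$t_0r$, where $t_0$ is the new coordinate, we may assume that this cocycle vanishes
nowhere.

Let $X_1,\dots,X_n$ be a local basis of a complement of $\fn$ in $E$. On
$E\times\sT\R^n$, with coordinates $t_1,\dots,t_n$ on $\R^n$, let $\Psi$ be the
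composition of the time-one flows of the sections $t_1X_1,\dots,t_nX_n$. It is a
Lie algebroid isomorphism, defined near $t=0$, which fixes the base points with
$t=0$. The sections $\Psi_*\partial_{t_a}$ commute, and at $t=0$ they equal
$\partial_{t_a}\pm X_a$. Near $t=0$, they span a subalgebroid $F_1$ complementary
to the subalgebroid $F_0=\fn\times\sT\R^n$.

The projection $N$ onto $F_1$ along $F_0$ is therefore Nijenhuis. For $P=r$ we have
$NP=PN^*=0$. Since $N\Li_Xr=0$ and $rS_X^*=-(\Li_Xr)N^*=0$, formula \eqref{conc}
gives
\[
 C(P,N)(X)=\Li_{NX}r=\Li_Xr,
\]
where we used that sections of $F_0$ preserve $r$. Thus (B3) holds, but
$C(P,N)\ne0$.

\head{Example 2.} Let $\fa$ be $\aff$, $\mathfrak{su}(2)$ or $\fsl_2(\R)$, and let
$0\ne Z\in\fa$. On $\fa\times\sT\R$, the pair
\[
 P=\partial_t\wedge Z,\qquad N=t\cdot\mathrm{Id}
\]
is admissible. By \eqref{fN}, $C(\partial_t)=0$ and $C(X)=Z\wedge X$ for $X\in\fa$.
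The values of $C$ lie in $\wedge^2\fa$, so it is enough to check the cocycle
identity on constant sections, where it reduces to \eqref{cyc}. The left-hand side
of \eqref{cyc} is skew-symmetric in $X,Y,Z$, so it vanishes for $\aff$. For the
other two algebras, it vanishes on a basis with $[e_i,e_j]\in\R e_k$ for distinct
$i,j,k$. Thus (B2) holds, but $C\ne0$.

For the real Lie algebra $\fa=\fsl_2(\CC)$, we take $\fa\times\sT\CC$ with a
complex coordinate $t$, the multiplication by $t$ as $N$, and
$P=\partial_t\wedge Z+\partial_{\bar t}\wedge\bar Z$, where $0\ne Z\in\fa^{1,0}$.
The same computation applies to the holomorphic and the antiholomorphic part
separately.

\head{Example 3.} Let $\fs\ne0$ be real semisimple, with a maximally compact Cartan
subalgebra $\ft$. There are no real roots \cite[Chapter VI]{Kn}, so a generic
element of the compact part of $\ft$ defines a triangular decomposition
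$\fs_\CC=\fu_-\oplus\fh\oplus\fu_+$, with $\fh=\ft_\CC$ and $\bar\fu_+=\fu_-$. On
the real vector space $V=i\ft$, every $H\in\fh$ defines a constant complex vector
field $\partial_H$, and $\overline{\partial_H}=-\partial_{\bar H}$. The subbundles
\[
 F_\pm=\fu_\pm\oplus\{\partial_H\mp H:H\in\fh\}
\]
are complementary, mutually conjugate subalgebroids of $(\fs\times\sT V)_\CC$. If
$K$ is the projection onto $F_+$ along $F_-$, then $N=i(1-2K)$ is a real Nijenhuis
tensor. It is a complex structure of the kind constructed by Samelson \cite{Sa}.

Let $\theta$ be the highest root of a simple ideal of $\fs_\CC$, with a root vector
$e$ and the coroot $h$. Viewing $\theta$ as a function on $V$, we put
\[
 A=\partial_h+h,\qquad u=\exp(\theta)\,e,\qquad\Pi=A\wedge u,\qquad P=\Pi+\bar\Pi .
\]
We have $[A,u]=4u$ and $[A,\bar A]=0$. The section $u$ commutes with the constant
sections of $F_+$, in particular with $\bar A$. Hence $[P,P]$ is a multiple of
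$[u,\bar u]\wedge A\wedge\bar A$. Now $\bar e$ is a lowest root vector. If it lies
in another simple ideal, then $[u,\bar u]=0$. Otherwise $\bar h=-h$, and
$[u,\bar u]$ is a multiple of $2h=A-\bar A$. In both cases $P$ is Poisson.

The bivector $\Pi$ is central for $[\,,\,]_K$. Indeed, the anchor $\rho K$
annihilates $A$ and $u$. For a constant section $Y$ of $F_+$, we have $[Y,u]_K=0$
and $[Y,A]_K=(1-K)[Y,A]=0$. For a constant section $X$ of $F_-$, we have
$[X,A]_K=0$, while $[X,u]_K=(1-K)[X,u]$ is a multiple of $(1-K)h=A/2$, because
$[X,u]$ has values in $\fu_+\oplus\CC h$.

By \eqref{def}, $[\ii_K,\xd_\Pi]=[\ii_K\Pi,\cdot\,]=\xd_\Pi$. Hence
$[\ii_N,\xd_P]=-i\,\xd_\Pi+i\,\xd_{\bar\Pi}$ is a derivation of the Schouten
bracket, and (B1) holds by Lemma~\ref{coc}(a). However, $NA=iA$ and $Nu=-iu$, so
$NP$ is symmetric and non-zero. Thus $NP\ne PN^*$.

\head{Example 4.} Let $\fk$ have rank one over a regular set. The action of $E$ on
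$\fk$ is a flat connection along the foliation $\rho(E)$, so locally $\fk$ has a
nowhere vanishing central section $z$. On $E\times\sT\R$, we put
$P=\partial_t\wedge z$ and $NX=[X,tz]=\rho(X)(t)\,z$. Since $N$ is a derivation with
values in $\fk$, it is Nijenhuis and $\Lambda_N=0$, so (B1) holds. Again,
$NP=-z\otimes z$ is symmetric and non-zero.

\medskip\noindent{\sc Proof of necessity in Theorem~\ref{main}.}
If one of the conditions on $\fk_x$ does not hold on a dense set, then it fails
everywhere on some regular set. If $\fn$ has rank at least two there, Example 1
gives a counterexample for each of (B1), (B2) and (B3). This proves (a).

Let now $\fk=\fs\oplus\fr$, as in Lemma~\ref{reg}, and let $\fa$ be a simple ideal
of $\fs$, or $\fa=\fr\simeq\aff$. Then $\fa$ has trivial centre and only inner
derivations. Hence there is a unique bundle map $\sigma\colon E\to\fa$ such that
$[X,a]=[\sigma X,a]$ for all constant sections $a$ of $\fa$. Its kernel $E'$ is a
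subalgebroid, and $E=\fa\times E'$. A pair $(P,N)$ on $\fa\times\sT\R^n$ extends by
zero to $E\times\sT\R^n$, and its Lie bialgebroid is thereby multiplied by a
trivial one. Thus Example 2 proves (b). In (c), we use Example 2 if $\fr\simeq\aff$
and Example 3 if $\fs\ne0$. In the remaining case $\fk$ has rank one, and Example 4
applies. \qed

\head{Remark.} In the proof of sufficiency in (b), the absence of factors
$\fsl_2(\CC)$ served only to obtain $P\,\xd\lambda=0$ in Steps 1 and 4. If $M$ is a
point, this equality is automatic. Hence (B2) characterizes Poisson-Nijenhuis
structures on every reductive Lie algebra with centre of dimension at most one, in
particular on every semisimple Lie algebra. Comparing this with Example 2 for
$\fa=\mathfrak{su}(2)$, we see that stabilizations cannot be omitted from the
necessity part of Theorem~\ref{main}.

\end{document}
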